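# Between Pure and Concentrated Privacy: Mean Estimation under Every Rotation-Invariant Tail Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** For some classes of $d$-variate distributions, mean estimation under pure differential privacy needs $\sqrt d$ times as many samples as under concentrated differential privacy. For others the two cost the same. Hopkins, Kamath and Majid asked which conditions produce a separation. We answer this for every class defined by rotation-invariant tail conditions, by determining both privacy costs up to absolute constants.

We also find the cost of $(\varepsilon,\delta)$-privacy, from polynomially small $\delta$ down to $\delta=0$, for classes given by directional moment or Orlicz bounds together with a bound on the norm. Put $L=\min\{d,\log(1/\delta)\}$. Up to a factor $\log n$, the error due to privacy is the error under concentrated privacy, plus $\sqrt{d/L}$ times the largest shift of the mean that an $L/(\varepsilon n)$ fraction of the population can cause. The upper bound uses a new mechanism, which can improve on both the Gaussian mechanism and every purely private mechanism by a polynomial factor.

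## 1 Introduction

The price of estimating a mean privately depends on the notion of privacy, but only for some data. For samples in the unit ball of $\mathbb R^d$, pure differential privacy forces error $d/(\varepsilon n)$, while concentrated privacy allows $\sqrt d/(\varepsilon n)$ [HT10, BUV14, BS16]. For samples with bounded covariance, both notions give $\sqrt{d/(\varepsilon n)}$ [KSU20, Nar23]. Hopkins, Kamath and Majid [HKM22] attained the latter rate in polynomial time under pure privacy, and left the reason for the contrast as an open problem. We study their question:

> *For which classes of distributions does pure privacy cost more than its relaxations, and by how much?*

We first fix the privacy notions. Two datasets are *neighbors* if they differ in one entry.

**Definition 1.1.** Let $0<\varepsilon\le1$. A mechanism $M$ is *$(\varepsilon,\delta)$-DP* if $\Pr[M(S)\in E]\le e^\varepsilon\Pr[M(S')\in E]+\delta$ for all neighbors $S,S'$ and events $E$. It is *purely private* if this holds with $\delta=0$. It satisfies *concentrated privacy* if the Rényi divergences obey $D_\lambda(M(S)\|M(S'))\le\lambda\varepsilon^2/2$ for all neighbors and all $\lambda>1$.

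We write $X\in\mathcal P$ when the law of $X$ belongs to $\mathcal P$.

**Definition 1.2.** A *tail class* is a set $\mathcal P$ of laws on $\mathbb R^d$ with $0<\sup_{X\in\mathcal P}\mathbf E\|X\|<\infty$ that is closed under

1. orthogonal maps,
2. mixtures, and
3. replacing $X$ by $TX$, where $T\in[-1,1]$ is a random variable that may depend on $X$.

Any list of upper bounds on the moments or tails of $\|X\|$, or of $\langle X,v\rangle$ for all unit $v$, has these closure properties. Tails are measured from a known origin, as they are after the coarse phase of [HKM22].

Let $\alpha_{\rm pure}$, $\alpha_{\rm conc}$ and $\alpha_\delta$ be the minimax Euclidean errors achievable with probability $2/3$ from $n$ independent samples under the three notions. Put $N=\varepsilon n$. Let $e_n$ be the worst expected error of the non-private empirical mean over $\mathcal P$. Define

$$\omega(m)=\sup\{\|\mathbf EX\| : X\in\mathcal P,\ \Pr[X\ne0]\le m\},$$

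$$b(r)=\sup\{\|\mathbf EX\| : X\in\mathcal P,\ \|X\|\notin(0,r]\text{ almost surely}\},$$

$$\Gamma=\inf_{r>0}\Big\{\frac{\sqrt d\,r}{N}+b(r)\Big\}.$$

Thus $\omega(m)$ is the largest shift of the mean that mass $m$ can cause, and $b(r)$ is the largest shift that points longer than $r$ can cause. Throughout, $c,C,C_0,d_0$ are positive absolute constants and $d\ge d_0$.

**Theorem 1.3 (Pure and concentrated privacy; Lemmas 4.1, 4.2, 6.1 and 6.3).** *For every tail class,*

$$c\,\omega(d/N)\le\alpha_{\rm pure}\le C\big(\omega(d/N)+e_n\big),\qquad c\,\Gamma\le\alpha_{\rm conc}\le C(\Gamma+e_n).$$

We call $\omega(d/N)$ and $\Gamma$ the two *privacy costs*. Each is the minimax error whenever it exceeds $e_n$.

**Corollary 1.4 (When separation occurs).** *Let $m=d/N\le1$ and $h=\omega(m)/m$. Put*

$$\kappa=\sup\{y\in(0,1] : b(y\sqrt d\,h)\ge y\,\omega(m)\}.$$

*Then $\kappa\,\omega(m)\le\Gamma\le3\kappa\,\omega(m)$ and $\frac1{2\sqrt d}\le\kappa\le1$.*

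The worst subpopulation of mass $m$ has a mean of length $h$. The two costs agree up to constants exactly when a constant share of its effect can be produced by points of length $\Omega(\sqrt d\,h)$. Directional moment bounds allow such points, and the unit ball does not. Directional tails $e^{-t^p}$ with $p>2$ produce every intermediate exponent (Table 1).

**Every value of $\delta$.** Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $\varphi(0)=0$ and $t\mapsto\varphi(\sqrt t)$ convex. For $0<r\le\infty$ let

$$\mathcal P(\varphi,r)=\{X:\ \|X\|\le r,\ \ \mathbf E\,\varphi(|\langle X,v\rangle|)\le1\text{ for all unit }v\}.$$

This covers bounded $q$-th moments for $q\ge2$, sub-exponential tails and sub-Gaussian tails.

**Theorem 1.5 (Main Theorem; Section 5 and Lemmas 6.1 and 6.3).** *Let $N\ge d$, $0\le\delta\le n^{-C_0}$ and $L=\min\{d,\log(1/\delta)\}$. Put*

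$$\Psi=\Gamma+\sqrt{d/L}\;\omega(L/N).$$

*For every tail class, $\alpha_\delta\le C(e_n+\Psi\log n)$. For every class $\mathcal P(\varphi,r)$, also $\alpha_\delta\ge c\,\Psi$.*

**Beyond the two standard mechanisms.** For second moments and $\|X\|\le r$, the theorem gives $\Psi\asymp\min\{\sqrt{dL}\,r/N,\sqrt{d/N}\}$. So the better of two polynomial-time algorithms, the Gaussian mechanism and that of [HKM22], has nearly optimal privacy cost for every $r$ and $\delta$.

With lighter tails both can be far from optimal. Take sub-Gaussian data with $r=d^{1/4}$ and $\delta=e^{-\sqrt d}$. The Gaussian mechanism at radius $r$ pays $d/N$, and every purely private mechanism pays at least that order. Ours pays $d^{3/4}/N$, up to logarithms.

**Privacy and robustness.** The function $\omega$ is the resilience modulus of robust statistics [SCV18]. Group privacy makes an $(\varepsilon,\delta)$-DP estimator insensitive to a fraction of order $L/N$ of the data, which suggests the lower bound $\omega(L/N)$ (compare [GH22]). Theorem 1.5 shows that the true cost of that insensitivity is larger by the factor $\sqrt{d/L}$.

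**What is not proved.** These results are statistical. Apart from the Gaussian mechanism, we have no polynomial-time implementation of the estimators below. The separation question remains open for classes that are not rotation invariant. The bounds of Theorem 1.5 differ by $\log n$. Its lower bound does not extend to all tail classes: under $\mathbf E\|X\|^2\le1$, clipping and adding Gaussian noise beats $\Psi$ when $L\ll d$.

### 1.1 Related Work

| Class | Concentrated | $(\varepsilon,\delta)$ | Pure |
|---|---|---|---|
| Unit ball (known) | $\frac{\sqrt d}N$ | $\frac{\sqrt{dL}}N$ | $\frac dN$ |
| $q$-th moments (known) | $(\frac dN)^{1-1/q}$ | $(\frac dN)^{1-1/q}$ | $(\frac dN)^{1-1/q}$ |
| $q$-th moments, norm $\le r$ | $\frac{\sqrt d\,r}N$ | $\frac{\sqrt d\,r}N+\min\{\frac{\sqrt{dL}\,r}N,\sqrt{\frac dL}(\frac LN)^{1-1/q}\}$ | $(\frac dN)^{1-1/q}$ |
| Sub-Gaussian, norm $\le r$ | $\frac{\sqrt d\,r}N$ | $\frac{\sqrt d\,r+\sqrt{dL\log(N/L)}}N$ | $\frac{d\sqrt{\log(N/d)}}N$ |
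| Tails $e^{-t^p}$, $p\ge2$ | $\frac{d^{1/2+1/p}}N$ | $\frac{d^{1/2+1/p}+\sqrt{dL}\log^{1/p}(N/L)}N$ | $\frac{d\log^{1/p}(N/d)}N$ |

*Table 1. Privacy costs for $N\ge2d$, up to constants depending on $q$, and up to $\log n$ in the middle column. Row 3 assumes $(N/d)^{1/q}\le r\le\sqrt d\,(N/d)^{1/q}$. Row 4 assumes $\sqrt{\log N}\le r\le\sqrt d$. Row 5 assumes $N\le de^d$. See Appendix A.*

Earlier work treats particular classes. For bounded data, the lower bounds come from packing [HT10] and fingerprinting [BUV14], and Steinke and Ullman [SU16] found the dependence on $\delta$. Barber and Duchi [BD14] studied moments of the norm. Directional moments were studied in [KSU20], with a matching lower bound for approximate privacy in [Nar23]. For Gaussians see [KLSU19, BKSW19]. General reductions from robust to private estimation appear in [HKMN23, AUZ23]. Unknown anisotropic covariance raises different issues [GLSUZ26].

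Several of our ingredients are borrowed.

- The pure estimator combines the exponential mechanism [MT07] with thresholded directional means, as in [CG17].
- Lemma 6.1 is a fingerprinting argument in the style of [KLSU19, CWZ21], and Lemma 6.2 uses group privacy as in [SU16].
- The new mechanism uses propose-test-release [DL09].
- It also uses two devices for real-valued statistics: the shifted inverse of [FDY22], and monotonization by maximizing over subsets [LRSS25].

What is new in the mechanism is to apply these two devices pointwise to a Gaussian log-density.

## 2 Techniques

### 2.1 A Gaussian Mechanism Calibrated to Groups

Suppose the samples have norm at most $r$. The Gaussian mechanism pays a factor $\sqrt L$ to guard against the rare event that its noise lines up with one sample. We instead limit each sample's influence on the log-density at each output point. This has to be done without biasing the estimate, although many samples may legitimately point the same way.

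Consider the Gaussian log-densities centered at the means of all subsamples that omit about $J\approx L/\varepsilon$ points. At a given output they differ by some amount $Y$. A min–max over subsamples, averaged over $J$ subsample sizes, has sensitivity only $O(Y/J)$. So privacy needs $Y\lesssim L$, except with probability $e^{-L}$.

As a function of the noise, $Y$ is Lipschitz. Its *expectation* is governed by the length of a single sample, and this gives the term $\Gamma$. Its *Lipschitz constant* is governed by the longest sum of about $J$ samples, and this gives the term $\sqrt{d/L}\,\omega(L/N)$. Only the second quantity has to withstand a deviation of probability $\delta$.

### 2.2 Two Hard Instances

For $\Gamma$ we have only an arbitrary distribution that witnesses $b(r)$. We symmetrize it about its mean and let its axis wobble at random. This gives a smooth family inside the class, in which long points carry little information about the axis. Fingerprinting then applies.

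For the second term we place $d/L$ nearly orthogonal clusters, each of mass about $L/N$. An accurate estimate must correlate with the clusters, and group privacy limits each correlation to about $\sqrt{L/d}$. With $L=d$ there is one cluster, and this is the packing bound.

## 3 Preliminaries

### 3.1 Privacy and Probability

*Group privacy.* If $M$ is $(\varepsilon,\delta)$-DP and $S,S'$ differ in at most $K$ entries, then

$$\Pr[M(S)\in E]\le e^{\varepsilon K}\Pr[M(S')\in E]+Ke^{\varepsilon K}\delta.$$

**Fact 3.1.** *Let $S,S'$ be neighbors and let $z$ take values in $[-1,1]$. Put $Z=z(M(S))$ and $Z'=z(M(S'))$. If $M$ is $(\varepsilon,\delta)$-DP, then*

$$|\mathbf EZ-\mathbf EZ'|\le2\varepsilon\sqrt{\mathbf EZ'^2}+2\delta.$$

*Under concentrated privacy the same holds with $\delta=0$.*

*Proof.* Integrating the privacy inequality over level sets of the positive and negative parts of $z$ gives the bound $(e^\varepsilon-1)\mathbf E|Z'|+2\delta$. Under concentrated privacy the $\chi^2$ divergence is at most $e^{\varepsilon^2}-1\le2\varepsilon^2$, and Cauchy–Schwarz applies. ∎

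We use the following standard bounds.

- A binomial variable with mean at most $a$ is at least $K>a$ with probability at most $(ea/K)^K$.
- If $g\sim\mathcal N(0,I)$ and $f$ is $\Lambda$-Lipschitz, then $\mathbf Ee^{\lambda f(g)}\le e^{\lambda\mathbf Ef+\lambda^2\Lambda^2/2}$.
- If $u$ is uniform on the unit sphere, then $\mathbf E|u_1|>1/(2\sqrt d)$ and $\Pr[u_1>\zeta]\le e^{-d\zeta^2/2}$. Also $\mathbf E|u_1|^q\le d^{-q/2}\,\mathbf E|g_1|^q$ for $q\ge2$.

### 3.2 Tail Classes

To *thin* $X$ is to multiply it by an independent Bernoulli variable.

**Lemma 3.2.** *Let $\mathcal P$ be a tail class, $X\in\mathcal P$, and $v$ a unit vector.*

*(a) The function $\omega$ is nondecreasing, and $\omega(sm)\le s\,\omega(m)$ for $s\ge1$.*

*(b) Let $0<m\le1$ and $A=\{|\langle X,v\rangle|>\omega(m)/m\}$. Then $\Pr A\le m$ and $\mathbf E[|\langle X,v\rangle|\mathbf 1_A]\le\omega(m)$.*

*(c) We have $\omega(\Pr[X\neq0])\ge\mathbf E\|X\|/(2\sqrt d)$. If $\|X\|\notin(0,r]$ almost surely, then $b(r)\ge\mathbf E|\langle X,v\rangle|$ and $b(r)\ge\mathbf E\|X\|/(2\sqrt d)$.*

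*Proof.* Part (a) follows by thinning at rate $1/s$.

For (b), multiply $X$ by $\mathbf 1_A\operatorname{sign}\langle X,v\rangle$. If $\Pr A>m$, thinning to mass $m$ gives a mean longer than $\omega(m)$, which is impossible. So $\Pr A\le m$, and the second claim follows from the definition of $\omega$.

For (c), multiplying by $\operatorname{sign}\langle X,v\rangle$, with $\operatorname{sign}0=1$, preserves $\|X\|$. It gives a mean of length at least $\mathbf E|\langle X,v\rangle|$. Now average over $v$. ∎

## 4 Estimation under Concentrated and Pure Privacy

**Lemma 4.1.** $\alpha_{\rm conc}\le C(\Gamma+e_n)$.

*Proof.* Replace samples longer than $r$ by zero, average, and add Gaussian noise with standard deviation $2r/N$ in each coordinate. The sensitivity is $2r/n$, so this satisfies concentrated privacy [BS16]. The kept part and the discarded part of $X$ both lie in $\mathcal P$. The expected error is therefore at most $e_n+b(r)+2\sqrt d\,r/N$. Optimize over $r$ and apply Markov's inequality. ∎

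**Lemma 4.2.** $\alpha_{\rm pure}\le C(\omega(d/N)+e_n)$.

*Proof.* If $m=d/N\ge1$, output zero. Otherwise let $\tau=\omega(m)/m$, and let $f_v(S)$ be the average of the numbers $\langle X_i,v\rangle$ clipped to $[-\tau,\tau]$. Put

$$s(\theta)=\sup_{\|v\|=1}\big(\langle\theta,v\rangle-f_v(S)\big).$$

Sample $\theta\in\mathbb R^d$ with density proportional to $e^{-\lambda s(\theta)}$, where $\lambda=N/(4\tau)=d/(4\omega(m))$. The score has sensitivity $2\tau/n$, so this is purely private.

Let $\mu=\mathbf EX$ and $\Delta=s(\mu)$. Since $f_{-v}=-f_v$, we have $|s(\theta)-\|\theta-\mu\||\le\Delta$ for all $\theta$. Let $\sigma_i$ be independent random signs. Lemma 3.2(b), symmetrization and the contraction principle [LT91] give

$$\mathbf E\Delta\le\omega(m)+2\,\mathbf E\Big\|\frac1n\sum_i\sigma_iX_i\Big\|\le\omega(m)+2e_n.$$

The last step holds because $\sigma_iX_i\in\mathcal P$ has mean zero.

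Under the density proportional to $e^{-\lambda\|\theta-\mu\|}$ we have $\mathbf Ee^{\lambda\|\theta-\mu\|/2}=2^d$. Hence, given $S$,

$$\Pr[\|\theta-\mu\|>R]\le e^{2\lambda\Delta}\,2^d\,e^{-\lambda R/2}.$$

For $R=4\Delta+16\,\omega(m)$ this is at most $e^{-d}$. Markov's inequality for $\Delta$ finishes the proof. ∎

## 5 Estimation for Every $\delta$

### 5.1 Main Steps

We prove the upper bound of Theorem 1.5. If $L=d$ it follows from Lemma 4.2, so assume $L=\log(1/\delta)<d$. Put

$$J=\lceil64L/\varepsilon\rceil,\qquad B=\varepsilon J\in[64L,65L],\qquad n_0=n-2J.$$

If $J>n/4$, then $\omega(1)\le C\omega(L/N)$ by Lemma 3.2(a), and we output zero. So assume $n_0\ge n/2$.

Choose $r$ with $\sqrt d\,r/N+b(r)\le2\Gamma$, and set

$$D=80r\sqrt{3J\log n}+16n\,\omega(3J/n)\log_2n,\qquad \sigma=\max\Big\{\frac{64D}{n\sqrt B},\ \frac{8192\,r\sqrt{\log n}}{N}\Big\}.$$

Let $x_i=X_i\mathbf 1\{\|X_i\|\le r\}$. Call $U\subseteq[n]$ *tame* if $\|\sum_{i\in R}x_i\|\le D$ for every $R\subseteq U$ with $|R|\le3J$. Subsets of tame sets are tame. Let $\operatorname{dist}(S)$ be the least number of indices whose deletion from $[n]$ leaves a tame set. This number has sensitivity one.

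We first define the mechanism and bound the sensitivity of its log-density. Privacy then follows on all inputs. Finally we show that random samples are tame, which gives accuracy.

### 5.2 Algorithm

For $|U|=n_0$, let $\mu_U$ be the mean of $(x_i)_{i\in U}$, and let

$$\ell_U(\theta)=-\frac{\|\theta-\mu_U\|^2}{2\sigma^2}.$$

When $\operatorname{dist}(S)\le J$, define for $n-J<a\le n$

$$F_a^S(\theta)=\min_{\substack{T\subseteq[n]\\|T|=a}}\ \ \max_{\substack{U\subseteq T\text{ tame}\\|U|=n_0}}\ell_U(\theta),\qquad \Phi_S(\theta)=\frac1J\sum_{a=n-J+1}^nF_a^S(\theta).$$

Every such $T$ contains a tame set of size $n_0$, so these are well defined.

> **Algorithm 1 (group-Gaussian).**
> 1. Draw $\eta$ from the Laplace distribution with scale $2/\varepsilon$.
> 2. If $\operatorname{dist}(S)+\eta>J/2$, or if $\operatorname{dist}(S)>J$, output $0$.
> 3. Otherwise output a sample from the law $Q_S$ with density proportional to $e^{\Phi_S}$.

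### 5.3 Sensitivity

Fix $S$ and $S'$, equal or neighboring, both with $\operatorname{dist}\le J$. View them as subsets of at most $n+1$ labeled points. Let $\mathcal U$ be the family of tame subsets of size $n_0$ of either dataset. Fix $U_0\in\mathcal U$ contained in $S$. Write $\theta=\mu_{U_0}+\sigma g$, and put

$$Y(g)=\max_{U\in\mathcal U}|\ell_U(\theta)-\ell_{U_0}(\theta)|.$$

**Lemma 5.1.** *At every $\theta$, both $\Phi_S$ and $\Phi_{S'}$ are within $Y$ of $\ell_{U_0}$, and $|\Phi_S-\Phi_{S'}|\le2Y/J$.*

*Proof.* Each $F_a$ equals $\ell_U(\theta)$ for some $U\in\mathcal U$. This gives the first claim.

For the second, let $n-J<a<n$ and let $T$ attain $F^S_{a+1}(\theta)$. Delete from $T$ the index at which the datasets differ, or any index if there is no such index in $T$. The datasets agree on what remains, and deleting an index cannot increase the inner maximum. Hence $F_a^{S'}\le F_{a+1}^S$. The sum telescopes:

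$$\Phi_{S'}-\Phi_S\le\frac{F_n^{S'}-F_{n-J+1}^S}{J}\le\frac{2Y}J.$$

The reverse bound is symmetric. ∎

**Lemma 5.2.** *The function $Y$ is $\Lambda$-Lipschitz with $\Lambda^2\le B/256$. For $g\sim\mathcal N(0,I)$, we have $\mathbf EY\le3B/512$.*

*Proof.* For $U\in\mathcal U$ put $w_U=(\mu_U-\mu_{U_0})/\sigma$. Then

$$\ell_U-\ell_{U_0}=\langle g,w_U\rangle-\|w_U\|^2/2.$$

The sets $U\setminus U_0$ and $U_0\setminus U$ are tame and have at most $2J+1\le3J$ elements. Therefore

$$\|w_U\|\le\frac{2D}{n_0\sigma}\le\frac{\sqrt B}{16}.$$

This bounds the Lipschitz constant. The same two sets show that

$$|\langle g,w_U\rangle|\le\frac{6J}{n_0\sigma}\max_i|\langle g,x_i\rangle|.$$

The maximum ranges over at most $n+1$ vectors of norm at most $r$. Its expectation is thus at most $r\sqrt{2\log(2n+2)}\le2r\sqrt{\log n}$. By the choice of $\sigma$, we get $\mathbf E\max_U|\langle g,w_U\rangle|\le B/256$. The quadratic term adds at most $B/512$. ∎

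These lemmas let us compare $Q_S$ with a Gaussian. Jensen's inequality gives $\mathbf Ee^{\Phi_S-\ell_{U_0}}\ge e^{-\mathbf EY}$. So for every event $E$,

$$Q_S(E)\le e^{\mathbf EY}\,\mathbf E[e^Y\mathbf 1_E],\qquad \mathbf Ee^{2Y}\le e^{2\mathbf EY+2\Lambda^2}.\tag{1}$$

Expectations here are over standard Gaussian $g$. The same bound holds for $Q_{S'}$.

### 5.4 Privacy Analysis

**Lemma 5.3.** *Algorithm 1 is $(\varepsilon,\delta)$-DP.*

*Proof.* Let $S,S'$ be neighbors. Suppose first that one of them has $\operatorname{dist}>J$. Then both have $\operatorname{dist}\ge J$. On either input the output is $0$, except with probability at most $e^{-\varepsilon J/4}\le\delta$. This suffices.

Otherwise let $G=\{Y\le B/16\}$. By (1) and Lemma 5.2, both $Q_S$ and $Q_{S'}$ give the complement of $G$ probability at most

$$\exp\big(3\mathbf EY+2\Lambda^2-B/16\big)\le e^{-B/32}\le\delta^2.$$

On $G$, Lemma 5.1 gives $|\Phi_S-\Phi_{S'}|\le\varepsilon/8$. The normalizing constants $Z_S$ and $Z_{S'}$ therefore satisfy

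$$(1-\delta^2)Z_{S'}\le\int_Ge^{\Phi_{S'}}\le e^{\varepsilon/8}Z_S.$$

It follows that for every event $E$,

$$Q_S(E)\le\delta^2+\frac{e^{\varepsilon/4}}{1-\delta^2}\,Q_{S'}(E)\le e^{\varepsilon/4}Q_{S'}(E)+4\delta^2.$$

The Laplace test is purely private with parameter $\varepsilon/2$. Composing the two steps proves the lemma. ∎

### 5.5 Accuracy Analysis

**Lemma 5.4.** *Let $x_1,\dots,x_n$ be independent copies of some $x\in\mathcal P$ with $\|x\|\le r$. Let $Z_s=\max_{|R|\le s}\|\sum_{i\in R}x_i\|$. For $1\le K\le n$, with probability at least $0.99$,*

$$Z_K\le80r\sqrt{K\log n}+16n\,\omega(K/n)\log_2n.$$

*Proof.* For each integer $s$ with $100\log n\le s\le K$, put

$$t=\Big\lfloor\frac s{50\log n}\Big\rfloor,\qquad m=\frac s{16n},\qquad \tau=\frac{\omega(m)}m.$$

Then $s/(100\log n)\le t\le s/4$.

For a sequence $I\in[n]^t$, let $v_I$ be the direction of $\sum_lx_{I_l}$, or a fixed unit vector if this sum is zero. Samples whose indices do not occur in $I$ are independent of $v_I$. By Lemma 3.2(b), the probability that at least $s/4$ of them satisfy $\langle x_i,v_I\rangle>\tau$ is at most $(e/4)^{s/4}$. There are $n^t\le e^{s/50}$ sequences. So this happens for some $I$ with probability at most $e^{-0.07s}$. These probabilities sum over $s$ to less than $0.01$. Assume that none of these events occurs.

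Let $R$ attain $Z_s$, and put $z=\sum_{i\in R}x_i$. We use Maurey's sampling argument. Draw $I$ uniformly from $R^t$ and put $z'=\frac{|R|}t\sum_lx_{I_l}$. Then $\mathbf E\|z-z'\|^2\le s^2r^2/t$. So some $I$ satisfies

$$\langle z,v_I\rangle\ge\|z\|-2\|z-z'\|\ge Z_s-20r\sqrt{s\log n}.$$

At most $s/2$ indices of $R$ either occur in $I$ or have $\langle x_i,v_I\rangle>\tau$. Together they contribute at most $Z_{\lfloor s/2\rfloor}$ to $\langle z,v_I\rangle$. The remaining indices contribute at most $s\tau\le16n\,\omega(K/n)$. Hence

$$Z_s\le Z_{\lfloor s/2\rfloor}+20r\sqrt{s\log n}+16n\,\omega(K/n).$$

Iterate from $s=K$ until $s<100\log n$. This takes at most $\log_2n$ steps, and the middle terms sum to at most $70r\sqrt{K\log n}$. At the end, $Z_s\le sr\le10r\sqrt{K\log n}$. ∎

*Proof of the upper bound in Theorem 1.5.* By Lemma 5.4 with $K=3J$, the whole sample is tame with probability $0.99$. In that case the test passes with probability at least $1-\delta$.

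Let $\bar x$ be the mean of all the $x_i$. The vector $2J\bar x$ is an average of sums of $2J$ points, so its norm is at most $D$. Therefore

$$\|\mu_{U_0}-\bar x\|=\frac1{n_0}\Big\|2J\bar x-\sum_{i\notin U_0}x_i\Big\|\le\frac{4D}n.$$

Apply (1) with $S'=S$, together with Cauchy–Schwarz. Since $\Pr[\|g\|>4\sqrt d]\le e^{-9d/2}$ and $B\le65d$,

$$Q_S\big(\|\theta-\mu_{U_0}\|>4\sigma\sqrt d\big)\le e^{2\mathbf EY+\Lambda^2}e^{-9d/4}\le e^{B/64-9d/4}\le e^{-d}.$$

Finally, $\|\bar x-\mathbf EX\|\le5e_n+b(r)$ with probability at least $4/5$.

So with probability at least $2/3$ the error is at most

$$5e_n+b(r)+\frac{4D}n+4\sigma\sqrt d\ \le\ C\Big(e_n+b(r)+\frac{r\sqrt{d\log n}}{N}+\sqrt{\frac dL}\,\omega\Big(\frac LN\Big)\log n\Big).$$

Here we used $J/B=1/\varepsilon$, $L\le d$ and Lemma 3.2(a). The choice of $r$ completes the proof. ∎

## 6 Lower Bounds

Write $\widehat M=M/\|M\|$ for the normalized output, defined arbitrarily on the unit sphere when $M=0$. If $\|M-\mu\|\le\|\mu\|/10$ with probability at least $2/3$, then

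$$\mathbf E\langle\widehat M,\mu/\|\mu\|\rangle\ge\tfrac23\cdot0.99-\tfrac13\ge0.32.\tag{2}$$

### 6.1 Long Points

**Lemma 6.1.** *For every tail class, $\alpha_{\rm conc}\ge c\,\Gamma$. If $\delta\le\varepsilon/\sqrt d$, then also $\alpha_\delta\ge c\,\Gamma$.*

*Proof.* Put $t=\sqrt d/N$ and $r=\Gamma/(2t)$. The definition of $\Gamma$ gives $b(r)\ge tr$.

*The witness.* Choose $X\in\mathcal P$ with $\|X\|\notin(0,r]$ and $\|\mathbf EX\|\ge b(r)/2$. Let $v$ be the direction of its mean. Flip signs so that $\langle X,v\rangle\ge0$. Then thin $X$ so that

$$\mathbf E\langle X,v\rangle=a:=tr/400.$$

The thinning rate is at most $2a/b(r)<1$.

Put $\xi=\|X\|$ and $\gamma=\langle X,v\rangle/\xi$, with $\gamma=0$ when $\xi=0$. Before thinning, Lemma 3.2(c) gave $\Pr[X\ne0]\le2\sqrt d\,b(r)/r$. So now

$$\mathbf E[\xi\gamma]=a,\qquad \mathbf E\gamma\le a/r,\qquad \Pr[\xi>0]\le4\sqrt d\,a/r.\tag{3}$$

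*The family.* For $\theta\in\mathbb R^d$, define $P_\theta$ as follows. Draw $G\sim\mathcal N(0,I)$, and put $H=\theta+G$ and $V=H/\|H\|$. Draw $(\xi,\gamma)$ independently, and draw a uniform unit vector $W\perp V$. The sample is $\xi U$, where

$$U=\gamma V+\sqrt{1-\gamma^2}\,W.$$

This law is a mixture of orthogonal images of $X$, so $P_\theta\in\mathcal P$.

Let $\theta$ be uniform on the sphere of radius $\sqrt d$. Write $\hat\theta=\theta/\sqrt d$, and let $\Pi$ project onto $\theta^\perp$. The mean of $P_\theta$ is $a\,\mathbf EV$, a multiple of $\hat\theta$. Its length is at least $a/2$, because $\langle V,\hat\theta\rangle$ concentrates near $1/\sqrt2$.

Suppose that $M$ has error at most $a/20$. Then (2) gives $\mathbf E\langle\widehat M,\hat\theta\rangle\ge0.32$.

*Accuracy forces correlation.* The function $f(\theta)=\mathbf E[\widehat M\mid\theta]$ is a Gaussian average of a bounded function of $H_1,\dots,H_n$. It is therefore smooth, with Jacobian $Df=\sum_i\mathbf E[\widehat MG_i^{\mathsf T}\mid\theta]$. The divergence theorem on the sphere gives

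$$\sum_{i=1}^n\mathbf E\langle\widehat M,\Pi G_i\rangle=\mathbf E\operatorname{tr}(\Pi\,Df)=\frac{d-1}{\sqrt d}\,\mathbf E\langle f,\hat\theta\rangle\ge0.32\,\frac{d-1}{\sqrt d}.\tag{4}$$

*Privacy limits correlation.* Fix $i$ and drop the index. The event $\xi=0$ contributes nothing to the $i$-th term, since on that event the output is independent of $G$.

Put $y=\langle U,\hat\theta\rangle$ and $u=\Pi U/\|\Pi U\|$. Symmetry under orthogonal maps that fix $\theta$ has two consequences:

- Given $(\theta,\xi,\gamma,y)$, the vector $u$ is uniform on the unit sphere of $\theta^\perp$.
- We have $\mathbf E[\Pi G\mid\theta,\xi,\gamma,U]=\beta u$, where $\beta$ depends only on $(\xi,\gamma,y)$.

The output depends on $G$ only through the sample $\xi U$. So the $i$-th term of (4) equals $\mathbf E[\mathbf 1_{\xi>0}\,\beta\,\langle\widehat M,u\rangle]$.

Let $\widehat M'$ be the normalized output when the $i$-th sample is replaced by zero. Given $(\theta,\xi,\gamma,y)$, it is independent of $u$. Thus $\langle\widehat M',u\rangle$ has conditional mean zero and conditional second moment at most $1/(d-1)$. Fact 3.1 and Jensen's inequality give

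$$\big|\mathbf E[\langle\widehat M,u\rangle\mid\theta,\xi,\gamma,y]\big|\le\frac{2\varepsilon}{\sqrt{d-1}}+2\delta\le\frac{5\varepsilon}{\sqrt d}.\tag{5}$$

It remains to bound $\beta$. Since $\langle H,U\rangle=\gamma\|H\|$ and $\Pi G=\Pi H$,

$$\sqrt{1-y^2}\,\langle\Pi G,u\rangle=\gamma\|H\|-y\langle H,\hat\theta\rangle.$$

Use this identity when $|y|\le1/\sqrt2$, and use $|\langle\Pi G,u\rangle|\le\|H\|$ otherwise. In both cases,

$$|\langle\Pi G,u\rangle|\le\sqrt2\,\|H\|\,(\gamma+|y|).$$

Given $(\theta,H,\xi,\gamma)$, the mean of $|y|$ is at most $\gamma+1/\sqrt{d-1}$. Also $\mathbf E\|H\|\le\sqrt{2d}$. By (3),

$$\mathbf E[\mathbf 1_{\xi>0}|\beta|]\le2\sqrt d\Big(2\,\mathbf E\gamma+\frac{\Pr[\xi>0]}{\sqrt{d-1}}\Big)\le\frac{16\sqrt d\,a}r.\tag{6}$$

By (5) and (6), the left side of (4) is at most $80Na/r=\sqrt d/5$. This contradicts (4). So the minimax error is at least $a/20=\Gamma/16000$. ∎

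### 6.2 Small Clusters

**Lemma 6.2.** *Assume either that $\delta=0$ and $L=d$, or that the hypotheses of Theorem 1.5 hold with $C_0=2000$. Put*

$$k=\lfloor d/L\rfloor,\qquad m=\min\{1,\,L/(10^5N)\}.$$

*For each unit vector $u$, let $Z_u$ be a law with mean $\nu u$, depending measurably on $u$. Suppose that*

$$P_{\mathbf u}=(1-km)\,\delta_0+m\sum_{j=1}^kZ_{u_j}$$

*belongs to $\mathcal P$ whenever $\|\sum_ju_ju_j^{\mathsf T}\|_{\rm op}\le9$. Then $\alpha_\delta\ge\sqrt k\,m\nu/20$.*

*Proof.* In both cases $km\le1$. Draw $u_1,\dots,u_k$ independently and uniformly from the unit sphere, and put $z=\sum_ju_j$. The mean of $P_{\mathbf u}$ is $m\nu z$.

Call $\mathbf u$ *good* if the operator norm condition holds and $\|z\|\ge\sqrt k/2$. For $d\ge d_0$ this has probability at least $1-10^{-4}$. The first condition follows from the standard bound on the norm of a Gaussian matrix [Ver18]. The second follows from Chebyshev's inequality, since $\|z\|^2$ has mean $k$ and variance at most $2k^2/d$.

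Suppose that $M$ has error at most $\sqrt k\,m\nu/20$. Apply (2) on the good event and Cauchy–Schwarz on its complement:

$$\mathbf E\langle\widehat M,z\rangle\ge0.15\sqrt k-0.01\sqrt k>\sqrt k/10.\tag{7}$$

Now fix $j$, and put

$$\ell=L/1000,\qquad K=\ell/(4\varepsilon),\qquad \zeta=\sqrt{2\ell/d}.$$

Our assumptions give $\ell\ge2\log d$. The number of samples drawn from cluster $j$ is binomial with mean at most $K/25$. It exceeds $K$ with probability at most $(e/25)^K\le e^{-\ell/2}\le1/d$.

Replace those samples by zero. The resulting output $\widehat M'$ is independent of $u_j$, so $\Pr[\langle\widehat M',u_j\rangle>\zeta]\le e^{-\ell}$. Group privacy gives

$$\Pr[\langle\widehat M,u_j\rangle>\zeta]\le\frac1d+e^{\ell/4}e^{-\ell}+Ke^{\ell/4}\delta\le\frac3d.$$

When $\delta>0$, the last step uses $K\le n$, $e^{\ell/4}\le\delta^{-1/2}$ and $\delta\le n^{-4}$.

Hence $\mathbf E\langle\widehat M,u_j\rangle\le\zeta+3/d$. Since $\zeta\le0.045/\sqrt k$ and $k\le d$, summing over $j$ contradicts (7) for $d\ge d_0$. ∎

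**Lemma 6.3.** *For every tail class, $\alpha_{\rm pure}\ge c\,\omega(d/N)$. For $\mathcal P(\varphi,r)$, under the hypotheses of Theorem 1.5,*

$$\alpha_\delta\ge c\sqrt{d/L}\;\omega(L/N).$$

*Proof.* For the first claim take $L=d$, so that $k=1$. Choose $X\in\mathcal P$ with $\Pr[X\ne0]\le m$ and $\|\mathbf EX\|\ge\omega(m)/2$. Write its law as $(1-m)\delta_0+mZ$, and let the $Z_u$ be rotations of $Z$. Apply Lemmas 6.2 and 3.2(a).

For the second claim, we first note that for $0<m\le1$,

$$\omega(m)=m\cdot\min\{r,\varphi^{-1}(1/m)\}.\tag{8}$$

The upper bound is Jensen's inequality on an event of probability $m$ that contains $\{X\ne0\}$. A single atom of mass $m$ attains it.

Let $Z_u$ be the point mass at $\nu u$, where $\nu=\omega(m)/(3m)\le r$. The function $t\mapsto\varphi(\sqrt t)$ is convex and vanishes at zero, so it is superadditive. If $\|\sum_ju_ju_j^{\mathsf T}\|_{\rm op}\le9$, then for every unit $v$,

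$$m\sum_j\varphi\big(\nu|\langle u_j,v\rangle|\big)\le m\,\varphi\Big(\nu\sqrt{\textstyle\sum_j\langle u_j,v\rangle^2}\Big)\le m\,\varphi(3\nu)\le1.$$

So $P_{\mathbf u}\in\mathcal P(\varphi,r)$. Lemma 6.2 gives $\alpha_\delta\ge\sqrt k\,\omega(m)/60$. Finally, $k\ge d/(2L)$ and $\omega(m)\ge10^{-5}\omega(L/N)$. ∎

The hypotheses of Theorem 1.5 imply $\delta\le\varepsilon/\sqrt d$. So Lemmas 6.1 and 6.3 give all the lower bounds in Theorems 1.3 and 1.5.

## A Deferred Proofs

Throughout, $m=d/N\le1$ and $t=\sqrt d/N=m/\sqrt d$.

*Proof of Corollary 1.4.* We first show that $\Gamma\le3\omega(m)$. Put $r=2\sqrt d\,h$, and let $X\in\mathcal P$ satisfy $\|X\|\notin(0,r]$. If $\Pr[X\ne0]>m$, thin $X$ to mass $m$. Lemma 3.2(c) then gives $\omega(m)>mr/(2\sqrt d)=\omega(m)$, which is impossible. So $b(r)\le\omega(m)$. Since $tr=2\omega(m)$, the claim follows.

Next, note that $t\cdot y\sqrt d\,h=y\,\omega(m)$.

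- If $b(y\sqrt d\,h)\ge y\,\omega(m)$, then $tr+b(r)\ge y\,\omega(m)$ for every $r$, because $b$ is nonincreasing. Hence $\Gamma\ge\kappa\,\omega(m)$.
- If $b(y\sqrt d\,h)<y\,\omega(m)$, then $\Gamma\le2y\,\omega(m)$. Hence $\Gamma\le2\kappa\,\omega(m)$ when $\kappa<1$.

The case $\kappa=1$ is covered by the first paragraph.

Finally, in a population of mass at most $m$, points of length at most $h/2$ shift the mean by at most $\omega(m)/2$. So $b(h/2)\ge\omega(m)/2$, which gives $\kappa\ge1/(2\sqrt d)$. ∎

*The entries of Table 1.* Equation (8) gives $\omega$, so it remains to compute $\Gamma$. Suppose that $\mathcal P$ contains the law that is uniform on the sphere of radius $s$ with probability $m$, and zero otherwise. By Lemma 3.2(c), $b(r')\ge ts/2$ for all $r'<s$. Hence $\Gamma\ge ts/2$.

For $\varphi(x)=x^q$, we may take $s=\min\{r,\sqrt{d/q}\;m^{-1/q}\}$. In the other direction, $\Gamma\le\min\{tr,3\omega(m)\}$. So $\Gamma\asymp\min\{tr,m^{1-1/q}\}$, with constants depending on $q$. This gives the first three rows, the first with $q=2$ and $r=1$.

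For $\varphi(x)=e^{x^p}-1$ with $p\ge2$, we may take $s=\min\{r,d^{1/p}\}/4$. Indeed, $|su_1|^p\le du_1^2/16$ and $\mathbf Ee^{du_1^2/16}\le2$. Together with $\Gamma\le tr$, this gives the fourth row.

For the last row, a $\frac12$-net of the sphere of size $5^d$ gives

$$\Pr\big[\|X\|>2(3d)^{1/p}\big]\le2\cdot5^de^{-3d}\le2e^{-1.39d}.$$

By (8), $b(2(3d)^{1/p})\le4de^{-1.39d}$. This is at most $td^{1/p}$ when $m\ge e^{-d}$ and $d\ge d_0$. Hence $\Gamma\asymp td^{1/p}$. ∎
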